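# The commutative limit of the Wilson loop in two-dimensional non-commutative Yang-Mills theory, to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the Wilson loop of the $U(N)$ Yang-Mills theory on the non-commutative plane approaches its commutative value, using the Wu-Mandelstam-Leibbrandt (WML) propagator. The result holds to all orders in the coupling, for every $N$ and for every simple piecewise smooth contour. The term linear in $\theta$ depends only on the area and is summed in closed form. The next term is not quadratic: it is of order $|\theta|^{5/3}$ and, for a convex contour, proportional to the affine perimeter. Its coefficient is computed exactly. The commutative limit is thus continuous but not analytic, and the affine perimeter term is the leading violation of invariance under area-preserving diffeomorphisms.

## I. INTRODUCTION

Gauge theories on non-commutative spaces arise as limits of string theory [1]. On the plane they are defined by the product

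$$
F\star G=F\,\exp\Big[\frac{i\theta}{2}\big(\overleftarrow\partial_1\overrightarrow\partial_2-\overleftarrow\partial_2\overrightarrow\partial_1\big)\Big]\,G .
\tag{1}
$$

It contains derivatives of every order, so quantum amplitudes need not be smooth at $\theta=0$, and in general they are not [2].

Two-dimensional Yang-Mills theory is a natural place to study this limit, because its commutative version is solved. With the WML propagator [3], the Euclidean $U(N)$ Wilson loop around a simple contour of area $\mathcal A$ is [4,5]

$$
f(g^2\mathcal A),\qquad f(\lambda)=\frac1N\,e^{-\lambda/2}L^{(1)}_{N-1}(\lambda),
\tag{2}
$$

where $L^{(1)}_{N-1}$ is a Laguerre polynomial. This is the zero-instanton part of the exact loop [6].

Bassetto, Nardelli and Torrielli [7] computed the non-commutative loop at $\mathcal O(g^4)$ and found it finite and continuous at $\theta=0$. They left the higher orders open, since each pattern of crossings has its own Moyal phase. In Ref. [8] they reached $\mathcal O(g^6)$ at $\theta=\infty$. There they also extracted the term linear in $\theta$ at $\mathcal O(g^4)$ for a circle, and suggested that the limit is not analytic. Valtancoli [9] gave explicit integrands through $\mathcal O(g^6)$ for a general contour.

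Much of the other work concerns large $\theta$. Ambjørn, Dubin and Makeenko found a dependence on the shape of the contour at order $g^4\theta^{-2}$ [10], and resummed the genus-one diagrams for a rectangle in the axial gauge [11]. Only the linear area-preserving maps appear to survive as symmetries [12,13]. To our knowledge, neither the nature of the singularity at $\theta=0$ nor any small-$\theta$ correction summed over all orders has been obtained.

Here we obtain both. Let $C$ be a simple closed contour, oriented counterclockwise and made of finitely many smooth arcs. Corners are allowed, but cusps are not. Let $s$ be the arc length, $L$ the length and $\kappa$ the curvature. We shall prove the following.

*The perturbative series of the loop converges for every real $\theta$ and every complex $g^2$. As $\theta\to0$, its sum satisfies*

$$
\boxed{\;
\mathcal W_\theta[C]=f(g^2\mathcal A)\left[1-\frac i4\,g^4\theta\mathcal A-c_0\,g^4\theta^2\oint_C\Big(\frac{-i\kappa}{\theta}\Big)^{1/3}ds\right]+\mathcal O(|\theta|^{7/4}),\;}
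\tag{3}
$$

*where the cube root is the principal one and*

$$
c_0=\frac{9\,\Gamma(1/3)^2}{2^{16/3}\pi^2}\simeq0.162 .
$$

*If on each closed arc $\kappa$ either has no zero or vanishes identically, the error is $\mathcal O(\theta^2\log^2|\theta|)$. At fixed $N$ and $C$, the errors are uniform for $g^2$ in bounded sets.*

By uniformity, Eq. (3) also holds separately at each order in $g^2$.

In Sect. II we bound an arbitrary diagram and its Taylor remainder in $\theta$. In Sect. III these bounds reduce the singular part of the whole series to the crossed diagram of $\mathcal O(g^4)$, which is evaluated in Sect. IV. The linear term is summed in Sect. V. Consequences and limitations are discussed in Sect. VI.

## II. THE EUCLIDEAN WILSON LOOP AT ALL ORDERS

### A. A parametric representation

We use the Euclidean Feynman rules of Refs. [7,8]. With $z=x^1+ix^2$ the gauge is $A_{\bar z}=0$, there are no vertices, and

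$$
\mathcal W_\theta=\frac1N\Big\langle{\rm Tr}\,P_\star\exp\Big(ig\oint_CA_z\,dz\Big)\Big\rangle,
$$

$$
\langle A_z^a(z)A_z^b(0)\rangle=\frac{\delta^{ab}}{4\pi}\frac{\bar z}{z}
=\frac{\delta^{ab}}{4\pi}\int\frac{d^2q}{\pi q^2}\,e^{q\bar z-\bar qz}.
$$

Here $q=\frac i2(p_1+ip_2)$, $p$ being the momentum. The generators obey ${\rm Tr}\,T^aT^b=\delta^{ab}$, so that $T^aXT^a={\rm Tr}X$ and $T^a\,{\rm Tr}(T^aX)=X$.

A diagram of order $g^{2n}$ consists of $n$ chords. Chord $j$ has endpoints $a_j,b_j$, and we put $\xi_j=z(a_j)-z(b_j)$. Let $I_{jk}=1$ if $a_j,a_k,b_j,b_k$ occur in this cyclic order, $I_{jk}=-1$ if they occur in the opposite order, and $I_{jk}=0$ if the chords do not cross. Each pair $j<k$ carries the phase $e^{-i\theta I_{jk}p_j\wedge p_k}$ [14]. Therefore

$$
\mathcal W_\theta=\sum_{n\ge0}\frac1{n!}\Big(-\frac{g^2}{8\pi}\Big)^n\oint\prod_{j=1}^n dz(a_j)\,dz(b_j)\;\mathcal C\;G_M(\xi),\qquad M=2\theta I,
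\tag{4}
$$

$$
G_M(\xi)=\int\prod_j\frac{d^2q_j}{\pi q_j^2}\,\exp\big(q\cdot\bar\xi-\bar q\cdot\xi-\bar qMq\big).
\tag{5}
$$

The colour factor $\mathcal C$ is $1/N$ times the trace of the ordered generators, and $0<\mathcal C\le N^n$.

The WML prescription requires symmetric integration in Eq. (5). We implement it by

$$
q^{-2}\to\bar q^{\,2}\int_\epsilon^{1/\epsilon}t\,e^{-t|q|^2}dt,\qquad\epsilon\to0 .
$$

The momentum integrals are then Gaussian, as in other non-commutative models [15], and $\bar q_j$ acts as $-\partial/\partial\xi_j$. Define

$$
D={\rm diag}(t_j),\quad B=D^{-1/2}MD^{-1/2},\quad \zeta_j=\frac{\bar\xi_j}{\sqrt{t_j}},\quad v=\zeta(1+B)^{-1},
$$

where vectors are rows. The result of the integration is

$$
G_M(\xi)=\int\prod_j\frac{dt_j}{t_j}\;\frac{\prod_jv_j^2\;e^{-v\cdot\bar\zeta}}{\det(1+B)} .
\tag{6}
$$

In the rest of this section $M$ is any real antisymmetric matrix, and all $\xi_j\ne0$. Put $b^2=\sum_{j<k}B_{jk}^2$. The eigenvalues of $B$ are imaginary and the nonzero ones come in conjugate pairs, so

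$$
\|B\|\le b,\qquad\det(1+B)\ge1+b^2,\qquad{\rm Re}\,(v\cdot\bar\zeta)=|v|^2,\qquad|\zeta|^2\le(1+b^2)|v|^2 .
\tag{7}
$$

### B. A bound independent of the crossings

Let $u_j=|v_j|^2$. We claim that, for every $\sigma>0$,

$$
\int_{\mathbb R_+^n}\prod_j\frac{dt_j}{t_j}\,u_je^{-\sigma u_j}\le\Big(\frac7\sigma\Big)^n .
\tag{8}
$$

To prove this, put $w=\bar\xi(D+M)^{-1}$, so that $v_j=\sqrt{t_j}\,w_j$. We may restrict the integral to the open set where all $w_j\neq0$. There

$$
\log(t_kw_k^2)=\log u_k+2i\psi_k,\qquad\psi_k=\arg w_k .
$$

Since $\partial w_k/\partial t_j=-w_j(D+M)^{-1}_{jk}$, the Jacobian of these $n$ functions with respect to the $\log t_j$ is

$$
\det\big(1-2D(D+M)^{-1}\big)=\frac{\det(M-D)}{\det(M+D)}=(-1)^n .
$$

The last step uses $M^T=-M$. Expanding the Jacobian multilinearly gives

$$
1\le\sum_{S\subset\{1,\dots,n\}}2^{\,n-|S|}\,|J_S| ,
\tag{9}
$$

where $J_S$ is the Jacobian of the real map

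$$
\Phi_S:\ \log t\ \mapsto\ \big((\log u_k)_{k\in S},\ (\psi_k\ {\rm mod}\ \pi)_{k\notin S}\big).
$$

A point has at most $4^{|S|}$ preimages under $\Phi_S$ with $J_S\ne0$. Indeed, put $y=\bar\xi-wM$. Then $t_k=y_k/w_k$, so $w$ determines $t$. At a preimage, $w$ solves

$$
y_k\bar w_k=u_k\quad(k\in S),\qquad
{\rm Im}(e^{-i\psi_k}w_k)={\rm Im}(e^{-i\psi_k}y_k)=0\quad(k\notin S).
$$

These are $2|S|$ real quadratic equations and $2(n-|S|)$ real linear equations in $2n$ real unknowns. Near a solution, the complex numbers $t_k=y_k/w_k$ are holomorphic coordinates. In these coordinates the equations state that $t$ is real and that $\Phi_S$ has the prescribed value. The solution is therefore non-degenerate when $J_S\ne0$, and Bézout's theorem gives the stated count.

Now insert Eq. (9) in the integral (8) and change variables by $\Phi_S$ in the term labelled by $S$. For $k\in S$ use $\int ue^{-\sigma u}d\log u=1/\sigma$. For $k\notin S$ use $ue^{-\sigma u}\le1/(e\sigma)$ and $\int d\psi=\pi$. The total is at most $(4+2\pi/e)^n\sigma^{-n}$, which proves Eq. (8).

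By Eqs. (7) and (8), the integral (6) converges absolutely, the cutoff can be removed, and

$$
|G_M(\xi)|\le7^n .
\tag{10}
$$

Hence the series (4) is dominated by $\exp(7N|g|^2L^2/8\pi)$ for every $\theta$.

### C. The Taylor remainder

The terms of degree zero and one in $M$ are

$$
G^{(0)}=\prod_j\frac{\bar\xi_j}{\xi_j},\qquad
G^{(1)}=\sum_{j,k}M_{jk}\frac{\partial^2G^{(0)}}{\partial\xi_j\partial\bar\xi_k}=-G^{(0)}\sum_{j,k}\frac{M_{jk}}{\xi_j\bar\xi_k}.
\tag{11}
$$

Define

$$
R=G_M-G^{(0)}-G^{(1)},\qquad m_{jk}=\frac{|M_{jk}|}{|\xi_j\xi_k|},\qquad m^2=\sum_{j<k}m_{jk}^2 .
$$

We show that $|R|\le c^nm^2$. From now on $c$ denotes a constant that may change from line to line and depends at most on the contour.

Let $F(\mu)$ be the integrand of Eq. (6) with $M$ replaced by $\mu M$. The integrals of $F(0)$ and $F'(0)$ are $G^{(0)}$ and $G^{(1)}$. Put $\rho=m|\zeta|^2$. Since $|B_{jk}|=m_{jk}|\zeta_j\zeta_k|$, we have $b\le\rho$.

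For complex $|\mu|\le1/(4\rho)$ we have $\|\mu B\|\le\frac14$, and hence $|v|\le\frac43|\zeta|$. The relation $v=\zeta-\mu vB$ then gives

$$
|v_j|\le|\zeta_j|\big(1+|\mu|\,m\,|v|\,|\zeta|\big)\le\tfrac43|\zeta_j| .
$$

Moreover ${\rm Re}\,(v\cdot\bar\zeta)\ge\frac23|\zeta|^2$ and $|\det(1+\mu B)|\ge(3/4)^n$. On this disc, therefore,

$$
|F(\mu)|\le F_*=(4/3)^{3n}\,e^{-2|\zeta|^2/3}\prod_j|\zeta_j|^2 .
$$

Cauchy's inequalities imply

$$
|F(1)-F(0)-F'(0)|\le32\rho^2F_*\quad(\rho\le\tfrac18),
$$

$$
|F(0)|+|F'(0)|\le96\rho^2F_*\quad(\rho>\tfrac18).
$$

In the variables $|\zeta_j|^2$ the integral of $\rho^2F_*$ is elementary, and it is at most $c^nm^2$.

It remains to bound $F(1)$ for $\rho>\frac18$. At $\mu=1$, Eq. (7) gives $b\le\rho\le m(1+b^2)|v|^2$. If $b\le1$, it follows that $1\le16m|v|^2$. If $b\ge1$, it follows that $(1+b^2)^{-1}\le2m^2|v|^4$. In both cases

$$
|F(1)|\le256\,m^2\,|v|^4e^{-|v|^2}\prod_ju_j .
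$$

By Eq. (8) with $\sigma=\frac12$, this also integrates to at most $c^nm^2$, as claimed.

For $m\ge1$, Eqs. (10) and (11) give the better bound $|R|\le c^nm$. Combining the two,

$$
|R|\le c^n\sum_{j<k}\omega(m_{jk}),\qquad\omega(x)=\min(x,x^2).
\tag{12}
$$

## III. REDUCTION TO THE CROSSED DIAGRAM

Let $\mathcal W^{(0)}$ and $\mathcal W^{(1)}$ be the series (4) with $G_M$ replaced by $G^{(0)}$ and $G^{(1)}$. Let $\mathcal R$ be its $n=2$ term with $G_M$ replaced by $R$. Writing $\ell=\log(\mathcal A/|\theta|)$, we prove in this section that

$$
\mathcal W_\theta=\mathcal W^{(0)}+\mathcal W^{(1)}+\mathcal W^{(0)}\,\mathcal R+\mathcal O(\theta^2\ell^2).
\tag{13}
$$

Consider two crossing chords $j,k$, and let $\alpha,\beta\le L/2$ be the lengths of the shorter arcs they subtend. Since $C$ is simple and has no cusps, $|\xi_j|$ and $|\xi_k|$ are comparable to $\alpha$ and $\beta$.

Each of the two arcs contains an endpoint of the other chord. The measure of crossing configurations is therefore at most $c\min(\alpha,\beta)\,d\alpha\,d\beta$. Integrating over the four endpoints,

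$$
\int m_{jk}=\mathcal O(\theta),
$$

$$
\int(\alpha+\beta)\,\omega(m_{jk})\le c\int_0^{L^2}x\,\omega\Big(\frac{|\theta|}{x}\Big)\log\frac{L^2}{x}\,dx=\mathcal O(\theta^2\ell^2),
\tag{14}
$$

where $x=\alpha\beta$. The first estimate and Eq. (11) show in particular that $\mathcal W^{(1)}$ converges.

The union of the two arcs is an arc of length at most $\alpha+\beta$. We call the crossing pair *isolated* if this arc contains no endpoint of any other chord. An isolated pair crosses nothing else, so its amplitude factorizes. It also drops out of the colour factor, because $T^aT^bT^aT^b=1$.

Write $G_M=G^{(0)}\prod_p(1+e_p)$, with one factor for each isolated pair and one for all the remaining chords. For a block of $n_p$ chords, Eqs. (10)–(12) give

$$
|1+e_p|\le7^{n_p},\qquad|e_p|\le c^{n_p}\sum m_{jk},
$$

the sum being over pairs in the block. The ratio $G^{(1)}/G^{(0)}$ is additive over the blocks, and

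$$
\prod_p(1+e_p)=1+\sum_pe_p+\sum_{p<p'}e_pe_{p'}\prod_{p''<p}(1+e_{p''}).
$$

It follows that

$$
\Big|R-\sum_{\rm isolated}R_{jk}\prod_{l\ne j,k}\frac{\bar\xi_l}{\xi_l}\Big|
\le c^n\sum_{\rm not\ isolated}\omega(m_{jk})+c^n\sum m_{jk}\,m_{j'k'} .
\tag{15}
$$

Here $R_{jk}$ is the remainder for the pair alone, and the last sum runs over two crossing pairs with no chord in common.

By Eq. (14), the last sum integrates to at most $c^n\theta^2$. If a crossing pair is not isolated, one of the other $2n-4$ endpoints lies in an arc of length at most $\alpha+\beta$. Its integration supplies the factor $\alpha+\beta$ needed in Eq. (14). The right-hand side of Eq. (15) thus integrates to at most $c^n\theta^2\ell^2$.

In each term on the left we now replace $\mathcal C$ by the colour factor of the other $n-2$ chords, which is exact. We then drop the condition of isolation, which by the same estimate costs another $c^n\theta^2\ell^2$. The integrations over the pair and over the other chords are now independent. Since $\binom n2/n!=1/(2!\,(n-2)!)$, these terms sum to $\mathcal W^{(0)}\mathcal R$.

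The errors are summable because of the factor $1/n!$ in Eq. (4). This proves Eq. (13).

## IV. THE CROSSED DIAGRAM AT SMALL $\theta$

Let $z_k=z(s_k)$ be four points in cyclic order, and put $z_{jk}=z_j-z_k$ and $\Delta={\rm Im}(\bar z_{13}z_{24})$. The amplitude of the crossed chords $(13)(24)$ is known [7,8,9]:

$$
G_M=\frac{\bar z_{13}\bar z_{24}}{z_{13}z_{24}}+\frac{4\theta^2}{z_{13}^2z_{24}^2}\Big(e^{i\Delta/\theta}-1-\frac{i\Delta}\theta\Big).
\tag{16}
$$

To check it in our conventions, integrate Eq. (5) over $q_2$. This produces $(\bar q_1-\bar a)/(q_1-a)$ with $a=\xi_2/2\theta$. Then decompose $q_1^{-2}(q_1-a)^{-1}$ in partial fractions, as in Ref. [9], and use

$$
\int\frac{d^2q}{\pi}\,\frac{e^{q\bar\xi-\bar q\xi}}{q-a}=\frac{e^{a\bar\xi-\bar a\xi}}{\xi}.
$$

The last term of Eq. (16) is $G^{(1)}$. Hence

$$
\mathcal R=\frac{g^4\theta^2}{4\pi^2}\,J,\qquad
J=\int\frac{e^{i\Delta/\theta}-1}{z_{13}^2z_{24}^2}\,dz_1dz_2dz_3dz_4 ,
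\tag{17}
$$

where each unordered pair of crossing chords is counted once.

Choose the labels so that $[s_1,s_3]$ and $[s_2,s_4]$ are the shorter arcs. Let $d_k=s_{k+1}-s_k$ be the three gaps, and set

$$
\alpha=d_1+d_2,\quad\beta=d_2+d_3,\quad\gamma=d_1+d_3,\quad r=d_1+d_2+d_3 .
$$

We compare $J$ with

$$
J_0=\oint ds_1\int_{\mathbb R_+^3}dd_1\,dd_2\,dd_3\;\frac{e^{i\kappa(s_1)\alpha\beta\gamma/2\theta}-1}{\alpha^2\beta^2}.
\tag{18}
$$

For $r\le L$ both numerators are bounded by $c\min(1,\alpha\beta/|\theta|)$. By Eq. (14), any contribution carrying an extra factor $\mathcal O(r)$ is then $\mathcal O(\ell^2)$. The region $r>L$ of $J_0$ contributes

$$
\mathcal O\Big(\int_{L/2}^\infty\frac{d\beta}{\beta^2}\int_0^\beta\frac{d\alpha}{\alpha}\min\Big(1,\frac{\alpha\beta^2}{|\theta|}\Big)\Big)=\mathcal O(\ell).
$$

Let $r_1$ be the smaller of a small fixed length and the distance from $s_1$ to the end of its smooth arc. The condition $r\ge r_1/2$ confines $s_1$ to a set of length $\mathcal O(r)$. Any part of that region can therefore be discarded, in both integrals, at a cost $\mathcal O(\ell^2)$.

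For $r\le r_1$ the contour is smooth, and

$$
\frac{\dot z_1\dot z_2\dot z_3\dot z_4}{z_{13}^2z_{24}^2}=\frac{1+\mathcal O(r)}{\alpha^2\beta^2}.
$$

If $\vartheta$ is the angle of the tangent, then

$$
\Delta=\int_{s_1}^{s_3}ds\int_{s_2}^{s_4}ds'\,\sin\big(\vartheta(s')-\vartheta(s)\big).
$$

The square $[s_2,s_3]^2$ cancels by antisymmetry, and $s\le s'$ on the rest of the domain. There the integrand is the positive weight $s'-s$ times a smooth function equal to $\kappa$ on the diagonal. The total weight is $\frac12\alpha\beta\gamma$. At fixed $s_1$ and fixed ratios of the gaps, we obtain

$$
\Delta=\tfrac12\alpha\beta\gamma\;\tilde\kappa(r),\qquad\tilde\kappa(0)=\kappa(s_1),\qquad|\tilde\kappa'(r)|\le c .
\tag{19}
$$

The phases in $J$ and $J_0$ thus differ by $\mathcal O(\alpha\beta r^2/|\theta|)$. This changes the integral by at most

$$
c\int_0^\infty\frac{d\beta}{\beta^2}\int_0^\beta\frac{d\alpha}\alpha\,\min\Big(1,\frac{\alpha\beta^3}{|\theta|}\Big)=\mathcal O(|\theta|^{-1/4}).
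$$

Hence $J=J_0+\mathcal O(|\theta|^{-1/4})$.

On an arc where $\kappa$ has no zero we can do better. The change of variable $\tilde r=r\,(\tilde\kappa(r)/\kappa(s_1))^{1/3}$ makes the two phases identical, and alters the measure only by a factor $1+\mathcal O(r)$. On a straight arc both numerators vanish. If all arcs are of these two kinds, $J=J_0+\mathcal O(\ell^2)$.

It remains to compute $J_0$. We have $dd_1dd_2dd_3=\frac12d\alpha\,d\beta\,d\gamma$, where $\alpha,\beta,\gamma$ obey the triangle inequalities. Put $\beta=\alpha x$ and $\gamma=\alpha y$, and use

$$
\int_0^\infty\frac{e^{-\nu\alpha^3}-1}{\alpha^2}\,d\alpha=-\Gamma(\tfrac23)\,\nu^{1/3},\qquad{\rm Re}\,\nu\ge0 .
$$

Integrating over $|1-x|<y<1+x$, we find

$$
J_0=-\frac38\,\Gamma(\tfrac23)\oint\Big(\frac{-i\kappa}{2\theta}\Big)^{1/3}ds\int_0^\infty\frac{(1+x)^{4/3}-|1-x|^{4/3}}{x^{5/3}}\,dx .
$$

By analytic continuation in the two exponents, the last integral is a combination of Euler Beta functions:

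$$
{\rm B}(-\tfrac23,-\tfrac23)-2\,{\rm B}(-\tfrac23,\tfrac73)=\frac{3\,\Gamma(1/3)^2}{\Gamma(2/3)} .
$$

We conclude that

$$
\mathcal R=-c_0\,g^4\theta^2\oint\Big(\frac{-i\kappa}\theta\Big)^{1/3}ds+\mathcal O(|\theta|^{7/4}),
\tag{20}
$$

with error $\mathcal O(\theta^2\ell^2)$ under the additional assumption on $\kappa$.

## V. THE REGULAR TERMS

### A. The commutative loop

The equality $\mathcal W^{(0)}=f(g^2\mathcal A)$ is known [4,5]. We need a stronger form of it in order to sum $\mathcal W^{(1)}$.

Let $\phi$ be a continuous, piecewise $C^1$ function on $C$, and define

$$
K_\phi(z,z')=\frac{\phi(z)-\phi(z')}{z-z'},\qquad\lambda[\phi]=2\pi i\oint\phi\,dz .
$$

Let $V_0[\phi]$ be the commutative series in which each chord carries $K_\phi$, including the coupling. The physical case is $\phi=-g^2\bar z/4\pi$, for which $\lambda=g^2\mathcal A$ and $V_0=\mathcal W^{(0)}$.

It is enough to study functions of the form

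$$
\phi=\sum_l\frac{c_l}{z-x_l},\qquad c_l\ne0,\quad x_l\notin C .
\tag{21}
$$

Indeed, by Walsh's theorem [16], Laurent polynomials centred at an interior point are uniformly dense in the continuous functions on $C$. So $d\phi/dz$ is a bounded, almost everywhere limit of Laurent polynomials. Their residues tend to zero and can be dropped. We then integrate, and approximate the Cauchy integrals of the primitives by Riemann sums. This gives functions (21) whose kernels converge boundedly and pointwise to $K_\phi$. Dominated convergence applies to $V_0$, and by Eq. (14) also to the functional $V_1$ below.

For the functions (21), $K_\phi$ is the covariance of

$$
\mathsf A(z)=\sum_l\frac{X_l}{z-x_l},\qquad X_l=\sqrt{-c_l}\,H_l ,
$$

where the $H_l$ are independent hermitian Gaussian matrices with $\langle H^aH^b\rangle=\delta^{ab}$. Thus $V_0=\frac1N\langle{\rm Tr}\,U\rangle$, where $U=P\exp\oint\mathsf A\,dz$.

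The trace of $U$ is invariant under $\delta\mathsf A=\Lambda'+[\mathsf A,\Lambda]$. The choice $\Lambda=-X_l/(z-x_l)$ gives Schlesinger's isomonodromy relation [17]:

$$
\frac{\partial}{\partial x_l}{\rm Tr}\,U=-\sum_{l'\ne l}\frac{\mathcal V_{ll'}\,{\rm Tr}\,U}{x_l-x_{l'}},\qquad
\mathcal V_{ll'}:\ \delta X_l=-\delta X_{l'}=[X_l,X_{l'}] .
$$

Each vector field $\mathcal V_{ll'}$ is divergence-free and acts on $X_l$ and on $X_{l'}$ by infinitesimal conjugations. It therefore preserves the Gaussian measure. It also annihilates any polynomial $P$ invariant under separate conjugations of the matrices.

Integrating by parts, we see that $\langle P\,{\rm Tr}\,U\rangle$ does not change when the poles move without crossing $C$. We merge the interior poles and send the exterior ones to infinity, obtaining

$$
\langle P\,{\rm Tr}\,U\rangle=\langle P\,{\rm Tr}\,e^Y\rangle,\qquad
Y=2\pi i\sum_{\rm interior}X_l,\qquad\langle Y^aY^b\rangle=-\lambda\,\delta^{ab}.
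\tag{22}
$$

The standard Gaussian matrix integral [4] is $\frac1N\langle{\rm Tr}\,e^Y\rangle=f(\lambda)$. Hence, for every $\phi$,

$$
V_0[\phi]=f(\lambda[\phi]).
\tag{23}
$$

### B. The term linear in $\theta$

From Eqs. (4) and (11),

$$
\mathcal W^{(1)}=\frac{g^2\theta}{2\pi}\,V_1,\qquad
V_1=\frac14\oint dz_1dz_2dz_3dz_4\;I\,\frac{K_\phi(z_1,z_3)}{z_{13}\,z_{24}}\;\Xi .
\tag{24}
$$

The four points now range independently over $C$, and $I$ is the crossing sign of the chords $(13)$ and $(24)$. The bounded function $\Xi$ is the average of $\frac1N{\rm Tr}\,U$ with $T^a$ inserted at $z_1,z_3$ and $T^b$ inserted at $z_2,z_4$. We again take $\phi$ of the form (21).

Choose a base point $z_0=z(0)$. By symmetry we may restrict to $s_2<s_4$ and double the result. If $\tau$ is the indicator function of $(s_2,s_4)$, then $I=\tau_3-\tau_1$. With $K=K_\phi(z_1,z_3)$ and $\partial_k=\partial/\partial z_k$, one has the identity

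$$
(\tau_3-\tau_1)\frac K{z_{13}}=\tau_1\partial_1K+\tau_3\partial_3K-\frac{\tau_1\phi'(z_1)-\tau_3\phi'(z_3)}{z_{13}} .
$$

Accordingly $V_1=V_B-V_A$, where $V_B$ comes from the first two terms and $V_A$ from the fraction. The integrands of $V_1$ and $V_B$ are absolutely integrable, and hence so is that of $V_A$.

*The term $V_A$.* Let $Q(s,s')=\phi'(z(s))\,\Theta(s-s')$, where $\Theta$ is the step function, and write $Q_{jk}=Q(s_j,s_k)$. Then

$$
V_A=\frac14\oint dz_1dz_2dz_3dz_4\;\frac{Q_{12}-Q_{14}-Q_{32}+Q_{34}}{z_{13}z_{24}}\;\Xi .
$$

If $Q$ were a product $\chi_1(s)\chi_2(s')$, this would be the second variation of $V_0$ along $\chi_1$ and $\chi_2$. By Eq. (23) it would equal $(2\pi i)^2f''\oint\!\oint Q\,dz\,dz'$.

The same formula holds for our $Q$. To see this, replace $Q$ by its Fejér means, which are finite sums of products. The second difference of $Q$, divided by the product of the two arc distances, is an $L^1$ function of the four points. The Fejér means replace it by averages of its translates, and these converge in $L^1$.

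Since $\oint\!\oint Q\,dz\,dz'=\oint\phi'(z)(z-z_0)\,dz=-\oint\phi\,dz$, we obtain

$$
V_A=-2\pi i\,\lambda f'' .
\tag{25}
$$

*The term $V_B$.* Let $U_{jk}$ be the ordered exponential along $C$ from $z_j$ to $z_k$, and put $\mathsf A_k=\mathsf A(z_k)$. By Wick's theorem, the factor $\tau_1\partial_1K$ inserts $\mathsf A'(z_1)$ on the arc from $z_2$ to $z_4$. This insertion is a total derivative:

$$
\int_{z_2}^{z_4}U_{21}\mathsf A'_1U_{14}\,dz_1=U_{24}\mathsf A_4-\mathsf A_2U_{24}.
$$

The chord $(24)$ splits the trace in two. Therefore

$$
V_B=\int_{s_2<s_4}E(z_2,z_4)\,dz_2dz_4,\qquad
E(z_2,z_4)=\frac{\big\langle{\rm Tr}\big[(\mathsf A_4-\mathsf A_2)U_{24}\big]\,{\rm Tr}\,U_{42}\big\rangle}{N\,z_{24}} .
$$

Introduce the symmetric function

$$
h(z_2,z_4)=\frac1N\langle{\rm Tr}\,U_{24}\,{\rm Tr}\,U_{42}\rangle-Nf .
$$

It is locally holomorphic and vanishes when the two points coincide. It also satisfies $(\partial_2+\partial_4)h=z_{24}\,[E(z_2,z_4)-E(z_4,z_2)]$. Consequently

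$$
V_B=\frac12\oint\!\oint E\,dz_2dz_4+\frac12\int_{s_2<s_4}(\partial_2+\partial_4)\frac{h}{z_{24}}\,dz_2dz_4 .
\tag{26}
$$

For the first integral, use $(\mathsf A_4-\mathsf A_2)/z_{24}=\sum_lX_l/[(z_2-x_l)(z_4-x_l)]$. This gives

$$
\oint\!\oint E=\frac1N\sum_l\Big\langle{\rm Tr}(X_lT^aT^b)\frac{\partial^2\,{\rm Tr}\,U}{\partial X_l^a\,\partial X_l^b}\Big\rangle .
$$

Gaussian integration by parts turns this differential operator into an invariant polynomial. By Eq. (22) we may therefore replace $U$ by $e^Y$, and the operator becomes $2\pi i\,{\rm Tr}(YT^aT^b)\partial^a\partial^b$ with $\partial^a=\partial/\partial Y^a$. Now

$$
{\rm Tr}(YT^aT^b)\,\partial^a\partial^b\,{\rm Tr}\,e^Y=\partial^a\,{\rm Tr}(T^aYe^Y)-N\,{\rm Tr}\,e^Y .
$$

We may assume $\lambda\neq0$, so that $\partial^a$ can be replaced by $-Y^a/\lambda$ inside the average. Also

$$
\frac1N\langle{\rm Tr}\,Y^2e^Y\rangle=\partial_t^2f(t^2\lambda)\big|_{t=1}=2\lambda f'+4\lambda^2f'' .
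$$

Hence

$$
\oint\!\oint E=-2\pi i\,(Nf+2f'+4\lambda f'').
\tag{27}
$$

The second integral in Eq. (26) reduces to boundary terms. The two terms on the diagonal $s_2=s_4$ cancel, leaving $2\oint h(z_0,z)\,dz/(z-z_0)$.

To evaluate this, vary Eq. (23) along an arbitrary function $\chi$:

$$
\frac12\oint\!\oint K_\chi\,(h+Nf)\,dz\,dz'=f'\,\lambda[\chi].
$$

The lowest order of Eq. (23) gives $\oint\!\oint K_\chi=-\lambda[\chi]$. Since $\chi$ is arbitrary, it follows that

$$
\oint\frac{h(z_0,z)}{z_0-z}\,dz=\pi i\,(2f'+Nf).
\tag{28}
$$

*The sum.* Collecting Eqs. (25)–(28),

$$
V_1=-2\pi i\,(\lambda f''+2f'+Nf)=-\frac{i\pi}2\,\lambda f .
$$

The last equality is Laguerre's differential equation, which for $f$ reads $\lambda f''+2f'+Nf=\lambda f/4$. Therefore

$$
\mathcal W^{(1)}=-\frac i4\,g^4\theta\mathcal A\,f(g^2\mathcal A).
\tag{29}
$$

At $\mathcal O(g^4)$ this agrees with the singly wound circle of Ref. [8], where $\theta$ has the opposite sign.

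Eqs. (13), (20), (23) and (29) together prove Eq. (3).

## VI. CONCLUSIONS

The continuity at $\theta=0$ found at fourth order in Ref. [7] holds for the sum of the whole series, and the loop is differentiable there. Unless $C$ is a polygon or $g^4f(g^2\mathcal A)=0$, it has no second-order Taylor expansion. No expansion in integer powers of $\theta$, such as one based on the Seiberg-Witten map [1], can therefore reproduce it beyond first order.

The fractional power has a geometrical origin. The phase $\Delta/\theta$ measures the area of the quadrilateral spanned by two crossing propagators. On a curved arc it becomes of order one when the four endpoints lie within a distance $|\theta/\kappa|^{1/3}$. These small clusters are colour singlets, so their contribution multiplies the commutative loop.

For real $g$, away from the zeros of $f$, Eq. (3) gives

$$
\left|\frac{\mathcal W_\theta}{\mathcal W_0}\right|=1-\frac{\sqrt3}2\,c_0\,g^4|\theta|^{5/3}L_{\rm aff}+\mathcal O(|\theta|^{7/4}),\qquad
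L_{\rm aff}=\oint|\kappa|^{1/3}ds .
\tag{30}
$$

The affine perimeter $L_{\rm aff}$ is invariant under $SL(2,\mathbb R)$, but not under general area-preserving maps. This is the pattern found at large $\theta$ in Refs. [10,12], obtained here at small $\theta$ and at finite coupling.

For convex contours, Blaschke's inequality [18] states that $L_{\rm aff}^3\le8\pi^2\mathcal A$, with equality only for ellipses. At fixed area, the suppression in Eq. (30) is thus largest for ellipses among convex contours. It is absent for polygons, whose first shape dependence is at most $\mathcal O(\theta^2\log^2|\theta|)$.

The assumption that $C$ is simple cannot be dropped. Take a circle wound at least twice, with angular coordinates $\varphi_k$. By Eq. (16), the real part of the $\theta$-dependent term at $\mathcal O(g^4)$ is

$$
-\frac{g^4\theta^2}{64\pi^2}\int_{\varphi_1<\dots<\varphi_4}\frac{1-\cos(\Delta/\theta)}{\sin^2(\varphi_{13}/2)\,\sin^2(\varphi_{24}/2)}\,d^4\varphi .
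$$

The integrand is non-negative. Consider $\varphi_3=\varphi_1+2\pi+x$ and $\varphi_4=\varphi_2+2\pi+y$, with $x,y$ small and $\varphi_2-\varphi_1$ near $\pi/2$. There $|\Delta|$ is comparable to $\mathcal A|xy|$. On the subset $|\Delta|\le|\theta|$, whose measure is of order $\ell|\theta|/\mathcal A$, the integrand is at least a constant times $\mathcal A^2/\theta^2$. The correction is therefore at least of order $|\theta|\log(1/|\theta|)$. For multiple windings it dominates the linear term given in Ref. [8].

Our results concern the sum of the Euclidean WML series. They do not include topological excitations, and they do not address 't Hooft's prescription, whose singularities were found in Ref. [7]. The error estimates are not uniform in $N$ or in the size of the contour. The corner terms for polygons, and the all-order expansion for multiply wound loops, remain open.
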